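# Subvarieties of abelian varieties with holomorphic Euler characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Lahoz and Tirabassi proved that a normal subvariety of an abelian variety with holomorphic Euler characteristic $1$ is a product of theta divisors. We extend this product structure to Euler characteristic $2$. For smooth subvarieties we determine the possible factors in every dimension. For normal Albanese images we do so up to one singular case. We also show that the product structure fails for Euler characteristic $3$.

## Introduction

Let $Y$ be a subvariety of a complex abelian variety $A$, let $X\to Y$ be a desingularization, and put $\chi(Y):=\chi(X,\omega_X)$. By Ein–Lazarsfeld [EL], $\chi(Y)>0$ exactly when $Y$ is of general type. Building on Hacon–Pardini [HP], Jiang–Lahoz–Tirabassi [JLT, Thm. A] showed that a normal $Y$ has $\chi(Y)=1$ exactly when it is a product of theta divisors. Their method was developed further in [CJT].

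We treat the next value. Multiplying by a theta divisor does not change $\chi$, so neither the dimension nor the codimension is bounded.

**Theorem A.** *Let $Y$ be a smooth subvariety of an abelian variety. Then $\chi(Y)=2$ if and only if $Y$ is isomorphic to a connected étale double cover of a product of theta divisors, or to*
$$\Theta_1\times\dots\times\Theta_k\times Z,\qquad k\ge0,$$
*where the $\Theta_i$ are theta divisors and $Z$ is one of the following:*

- (a) *a divisor defining a polarization of type $(1,\dots,1,2)$;*
- (b) *a curve of genus $3$;*
- (c) *a surface with $q=4$ and $p_g=5$.*

The surfaces in (c) satisfy $p_g=2q-3$; see [BNP, DL] for such surfaces. Schoen's surfaces have these invariants [Sch, CMR]. We do not classify them further.

Call $Y\subset A$ an *Albanese image* if $X\to A$ is the Albanese morphism of $X$. Every subvariety with rational singularities can be re-embedded as an Albanese image.

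**Theorem B.** *Let $Y\subset A$ be a normal Albanese image with $\chi(Y)=2$. Then $Y$ is isomorphic to a connected étale double cover of a product of theta divisors, or to $\Theta_1\times\dots\times\Theta_k\times Z$, where $Z$ is one of the following:*

- (a) *an ample divisor in an abelian variety, with $\chi(Z)=2$;*
- (b) *a smooth curve of genus $3$;*
- (c) *a surface with $q=4$ and $p_g=5$;*
- (d) *a singular Albanese image $Z\subset A_Z$ of dimension at least $3$, such that for some abelian threefold $K\subset A_Z$ the general fibre of $Z$ over its image in $A_Z/K$ is a disconnected curve.*

Case (d) cannot occur if $A$ contains no abelian threefold. We know no example of it, but we have not been able to exclude it in general.

The value $2$ is the last one for which, in large dimension, divisors are the only factors one should expect.

**Theorem C.** *For every $n\ge3$ there is an Albanese image $Y$ of dimension $n$ and codimension $2$, with rational singularities and $\chi(Y)=3$, whose preimage under any isogeny is not a nontrivial product of subvarieties of abelian varieties.*

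As in [JLT], we study the fibrations given by the cohomological support loci. We also use the vector bundles attached to the derivative complex in [EL, HP, LP]. Without fibrations, such bundles give the inequality $\chi\ge q-\dim$ of [PP2, LP]. Our main work is to control the fibrations that do occur.

### Notation

Varieties are complex and integral, and theta divisors are irreducible. Theta divisors are normal with rational singularities [EL, Thm. 1]. The invariants $\chi,q,p_g$ are those of a desingularization. We write $\widehat A=\operatorname{Pic}^0A$, $V=H^0(A,\Omega^1_A)$, and $V_B=H^0(B,\Omega^1_B)$ for another abelian variety $B$.

For a sheaf $\mathcal G$ put $V^j(\mathcal G)=\{P\in\widehat A\mid H^j(\mathcal G\otimes P)\neq0\}$. The sheaf is *GV* if $\operatorname{codim}V^j\ge j$ for all $j>0$, and *M-regular* if these inequalities are strict.

### Plan of the paper

Section 1 contains the background and a lemma on linear resolutions. Section 2 treats subvarieties that are fibred by divisors in an abelian subvariety. Section 3 treats the others and proves Theorems A and B. Section 4 proves Theorem C.

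## 1. Preliminaries

### 1.1. Generic vanishing

Let $X$ be smooth and projective of dimension $n$. Let $a:X\to A$ be generically finite onto a subvariety generating $A$. For $Q\in\widehat A$ and $v\in V$, consider the complex
$$0\to H^0(Q)\xrightarrow{v\wedge}H^0(\Omega^1_X\otimes Q)\xrightarrow{v\wedge}\cdots\xrightarrow{v\wedge}H^0(\omega_X\otimes Q)\to0 .$$
As $v$ varies, this is a linear complex $C(Q)$ of trivial bundles on $V$. Let $R(Q)$ be its cokernel at the right end. We use the following facts.

- **(F1)** Near $Q^{-1}$, the complex conjugate of $C(Q)$ represents the derived direct image of the Poincaré bundle. In particular, for small $v$ it computes $H^\bullet(X,Q^{-1}\otimes\exp\bar v)$ [GL, Thm. 3.2], [LP].
- **(F2)** $C(Q)$ is a resolution of $R(Q)$, which has rank $\chi(X)$. If $a(X)$ is of general type, then $R(Q)$ is torsion-free [PP2, Thm. C, Cor. 3.2], [JLT, Lem. 1.1].
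- **(F3)** Let $g:W\to X$ be surjective with $W$ smooth and projective. Direct summands of $a_*R^jg_*\omega_W$ are GV, and their support loci are finite unions of torsion translates of abelian subvarieties [GL], [Si], [HP, Thm. 2.2]. They are M-regular if $a(X)$ is of general type [JLT, Lem. 1.1].
- **(F4)** A nonzero M-regular sheaf $\mathcal G$ has $\chi(\mathcal G)>0$. It is *continuously globally generated*: the map $\bigoplus_{Q\in U}H^0(\mathcal G\otimes Q)\otimes Q^{-1}\to\mathcal G$ is onto for every nonempty open $U\subset\widehat A$ [PP1, Prop. 2.13].

Write
$$R(X)_v=H^0(\omega_X)\big/\,v\wedge H^0(\Omega_X^{n-1}).$$
By (F2), this space has dimension $\chi(X)$ for general $v\in V$.

### 1.2. Quotient fibrations

**Setting 1.1.** Let $Y\subset A$ be an Albanese image of general type and of dimension $n$. Let $K\subset A$ be an abelian subvariety of dimension $m$. Put
$$\pi:A\to B=A/K,\qquad Y_B=\pi(Y),\qquad d=\dim Y_B,\qquad r=n-d.$$
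Let $\beta:X\to X_B$ be a smooth model of the Stein factorization of $X\to Y_B$. Let $F$ be its general fibre and $\overline F$ the image of $F$ in a coset of $K$.

The variety $F$ is of general type. If $\overline F$ generates $K$, then $B$ is the Albanese variety of $X_B$. By Kollár's theorems [Ko] and (F3), for general $Q\in\widehat B$,
$$H^j(X,\omega_X\otimes Q)=H^0(X_B,R^j\beta_*\omega_X\otimes Q),\qquad R^r\beta_*\omega_X=\omega_{X_B},\tag{1.1}$$
and $R^j\beta_*\omega_X=0$ for $j>r$.

We call $K$ *divisorial* for $Y$ if $m\ge2$ and $r=m-1$.

**Lemma 1.2.** *Assume that $\overline F$ generates $K$ and that $X_B\to Y_B$ is birational.*

1. *Let $G\subset K$ be a finite subgroup and let $s:X_B\dashrightarrow A/G$ lift $X_B\to B$. After a translation, there is an abelian subvariety $B_1\subset A$ such that $K\times B_1\to A$ is an isogeny and $s(\pi(b))=b \bmod G$ for general $b\in B_1\cap\pi^{-1}(Y_B)$.*
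2. *Suppose that the general fibres of $Y\to Y_B$ are translates of a fixed $D\subset K$. Then the preimage of $Y$ in such a $K\times B_1$ is $D\times S_1$, where $S_1=B_1\cap\pi^{-1}(Y_B)$. With $H=K\cap B_1$, the variety $Y$ is an étale cover of degree $|H|$ of $(D/H)\times Y_B$.*

*Proof.* (1) Since $B=\operatorname{Alb}X_B$, after a translation $s$ is induced by a homomorphism $h:B\to A/G$ that splits the projection. Take for $B_1$ the neutral component of the preimage of $h(B)$.

(2) Let $G$ be the stabilizer of $D$, and let $s$ send a point to the translation carrying $D$ to the fibre over it. Part (1) gives the first assertion. The kernel $\{(h,-h)\mid h\in H\}$ of the isogeny preserves $D\times S_1$, so $H$ preserves $D$. Thus $Y$ is the preimage of $(D/H)\times Y_B$ under the isogeny $A\to K/H\times B$. ∎

### 1.3. Linear resolutions

The first assertion below is a case of the Evans–Griffith syzygy theorem. The idea of deducing it from Le Potier's vanishing theorem is due to Ein [Ei].

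**Lemma 1.3.** *Let $\mathbf P^N$ be the space of lines in a vector space $W$. Let $\mathcal F$ be a vector bundle on $\mathbf P^N$ with a resolution*
$$0\to E_0\otimes\mathcal O(-\ell)\to E_1\otimes\mathcal O(-\ell+1)\to\dots\to E_\ell\otimes\mathcal O\to\mathcal F\to0,$$
*where $E_0\ne0$ and $1\le\ell\le N-1$. Put $c=N+1-\ell$. Then $\operatorname{rk}\mathcal F\ge c$.*

*If equality holds and $E_0\otimes W\to E_1$ is injective, then $\ell\le2$, $\dim E_0=1$ and $E_1=E_0\otimes W$.*

*Proof.* The bundle $\mathcal F$ is globally generated. Le Potier's theorem [LeP] therefore gives
$$H^i(\mathcal F(k))=0\qquad\text{for } i\ge\operatorname{rk}\mathcal F,\ k\ge-N.$$
The resolution gives $H^{c-1}(\mathcal F(-c))=E_0$. Hence $\operatorname{rk}\mathcal F\ge c$.

Assume the additional hypotheses, put $e=\dim E_0$, and let $-N\le k\le-1$. The resolution shows that $H^i(\mathcal F(k))=0$ for $i<c-1$. It also shows that $H^{c-1}(\mathcal F(k))$ is dual to the cokernel of
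$$E_1^\vee\otimes\operatorname{Sym}^{-k-c-1}W^\vee\to E_0^\vee\otimes\operatorname{Sym}^{-k-c}W^\vee .$$
By the injectivity hypothesis, this cokernel vanishes unless $k=-c$. So in this range $\chi(\mathcal F(k))$ equals $(-1)^{c-1}e$ for $k=-c$, and $0$ otherwise.

By Bott's formula, $G_\ell=\bigwedge^\ell(T(-1))=\Omega^{c-1}(c)$ has the same values with $e=1$. The Hilbert polynomials of $\mathcal F$ and $G_\ell^{\oplus e}$ therefore differ by a multiple of that of $\mathcal O$. Hence the total Chern classes satisfy
$$c(\mathcal F)=c(G_\ell)^e.$$

All Chern classes of $G_\ell$ are nonnegative, since it is globally generated. We claim that $c_j(G_\ell)>0$ for $j\le N-1$. This is clear for $\ell=1$. For $\ell\ge2$, the restriction of $G_\ell$ to a hyperplane is the sum of the bundles $G_\ell$ and $G_{\ell-1}$ of the hyperplane. The first has $c_1>0$. By induction, the second has $c_j>0$ for $j\le N-2$. This proves the claim.

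It follows that $\operatorname{rk}\mathcal F\ge N-1$, that is, $\ell\le2$.

If $\ell=1$, then $N=\dim E_1-e\ge eN$, which gives the result. If $\ell=2$, then $c_N(\mathcal F)=0$ forces $e=1$. Comparing first Chern classes then gives $\dim E_1=N+1$. ∎

## 2. Subvarieties fibred by divisors

In this section $Y$ is normal and $K$ is divisorial. Replace $K$ by the preimage of the connected stabilizer of $Y_B$. It remains divisorial, and by Ueno's theorem $Y_B$ is now a point or of general type. In the first case $Y$ is an ample divisor. We assume the second.

The general fibre of $Y\to Y_B$ is normal, and its components are ample divisors. Any two of them would meet, so the fibre is irreducible. Thus Lemma 1.2 applies.

**Theorem 2.1.** *If $\chi(Y)=2$, the general fibres of $Y\to Y_B$ are translates of one another.*

### 2.1. Rational singularities

In this case there is a short argument that works for every value of $\chi$. It is all that Theorem A requires from this section.

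**Proposition 2.2.** *Suppose that $Y$ has rational singularities. Let $L$ be the line bundle on $K$ defined by a translate of $\overline F$, and let $e=h^0(L)$. Then*
$$\chi(Y)\ge e\,\chi(Y_B).$$
*If equality holds, the general fibres are translates of one another.*

*Proof.* Let $G$ be the finite group of translations of $K$ preserving $L$. Send a general point of $X_B$ to the class in $A/G$ of an element $a$ such that the fibre, translated by $-a$, lies in $|L|$. Lemma 1.2(1) gives an isogeny $K\times B_1\to A$, say of degree $\delta$.

Let $S$ be the normalization of the preimage of $Y_B$ in $B_1$. It is irreducible because $B=\operatorname{Alb}X_B$. The preimage $Y_1$ of $Y$ is normal, so it embeds in $K\times S$. Its general fibres over $S$ lie in $|L|$.

Let $S\dashrightarrow|L|$ be the resulting map. It is given by a linear system of some dimension $\nu\ge0$, without fixed components, in the class of a Weil divisor $M$. Then $\mathcal O(Y_1)=L\boxtimes\mathcal O(M)$, and adjunction gives an exact sequence
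$$0\to\mathcal O_K\boxtimes\omega_S\to L\boxtimes\omega_S(M)\to\omega_{Y_1}.$$

Twist by a general $\alpha\boxtimes Q\in\widehat K\times\widehat B_1$. The first sheaf then has no sections. The last has $\delta\chi(Y)$ independent sections, since $Y_1$ has rational singularities. By Hopf's lemma on products of spaces of sections,
$$\delta\chi(Y)\ge e\,h^0(\omega_S(M)\otimes Q)\ge e\,\big(\delta\chi(Y_B)+\nu\big).$$
This proves the inequality, and equality forces $\nu=0$. ∎

Theorem 2.1 follows for rational singularities. If $e\ge2$, then $\chi(Y)=2$ forces equality. If $e=1$, all effective divisors in the class are translates of one another.

### 2.2. A rigidity lemma

All variations of Hodge structure below are complex direct summands of variations of geometric origin, defined on Zariski open sets. For a variation $\mathcal U$ on a variety $S$, let $\mathsf S(\mathcal U)$ be Saito's extension of $\omega_S\otimes\mathcal U^{\rm top}$. Here $\mathcal U^{\rm top}$ is the smallest nonzero step of the Hodge filtration, say of index $p$.

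Given a surjective morphism $g$ from $S$ with general fibre of dimension $r$, the intersection cohomology groups $IH^{r+j}(\text{fibre},\mathcal U)$ form variations on the base. Call a simple summand of one of them *active* if its step $F^{p+r}$ is nonzero. We use two results.

- **(H1)** $R^jg_*\mathsf S(\mathcal U)$ is the direct sum of the sheaves $\mathsf S(\mathcal V)$, taken over the active summands $\mathcal V$ in degree $r+j$ [Ko], [Sa].
- **(H2)** Let $\mathcal U$ be simple and $S$ a subvariety of an abelian variety. Then $\mathsf S(\mathcal U)$ is GV. Either it is M-regular, or $\mathcal U$ is, up to a unitary character, pulled back from the quotient by a nonzero abelian subvariety stabilizing $S$ [PPS, Thm. D and its proof].

**Lemma 2.3.** *Let $g:W\to C$ be a fibration from a smooth projective variety to a smooth curve. Let $W\to K$ map the general fibre $F$ birationally onto a normal ample divisor in an abelian variety $K$ of dimension $r+1\ge2$. If all active summands of all $R^{r+j}g_*\mathbb C$ are unitary, then these divisors are translates of one another.*

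*Proof.* **Step 1.** *Twisted forms on $F$ lift to $W$ to first order.*

After semistable reduction, every $R^jg_*\omega_{W/C}$ has degree $0$. For a general torsion point $\alpha\in\widehat K$, the higher direct images of $\omega_W\otimes\alpha$ are torsion-free and generically zero, hence zero. Since $\chi(\omega_W\otimes\alpha)=\chi(\omega_W)$, Riemann–Roch gives
$$\deg g_*(\omega_{W/C}\otimes\alpha)=0.$$
By the curvature formula for Hodge bundles [Fu], the Kodaira–Spencer map vanishes on this bundle. That map is the connecting homomorphism on global sections of
$$0\to\Omega_F^{r-1}\otimes\alpha\to\Omega^r_W|_F\otimes\alpha\to\omega_F\otimes\alpha\to0 .$$

Let $U\subset\widehat K$ be the complement of $\bigcup_{j>0}V^j(\omega_F)$, a set of codimension at least $2$. Let $E$ be the bundle on $U$ with fibres $H^0(\omega_F\otimes\alpha)$.

By Hodge symmetry, $H^0(\Omega_F^{r-1}\otimes\alpha)=0$ for $\alpha\in U$. So the first higher direct image of this family of bundles is torsion-free on $U$. The connecting map out of $E$ vanishes on a dense set, and hence everywhere on $U$. Every local section $s$ of $E$ therefore has a unique lift $\tilde s$.

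Let $z_j$ be linear coordinates on $K$ and $t$ a local coordinate on $C$. The formulas
$$dz_j\wedge\tilde s=dt\wedge M_j(s)$$
define endomorphisms $M_j$ of $E$.

**Step 2.** *Every endomorphism of $E$ is a scalar.*

Let $f:F\to D\subset K$ be the given map and $\mathcal J$ the adjoint ideal of $D$. By [EL, Prop. 3.1] there is an exact sequence
$$0\to\mathcal O_K\to\mathcal J(D)\to f_*\omega_F\to0.$$
Since $D$ is normal, [JLT, Lem. 2.5] and (F3) give $\operatorname{codim}V^j(\mathcal J(D))\ge j+2$ for $0<j<r$. For $j\ge r$ these loci are empty, because the zero scheme of $\mathcal J$ has dimension at most $r-2$.

By [PP2, Cor. 3.2], the Fourier–Mukai transform of the derived dual of $\mathcal J(D)$ is then a reflexive sheaf, up to a shift. It is simple, because $\mathcal J(D)$ is. Up to $(-1)^*$, it restricts to $E^\vee$ on $U$. Hence $\operatorname{End}E=\mathbb C$.

**Step 3.** At a general point of $F$, write $\tilde s=i_\xi(dt\wedge s)$ with $dt(\xi)=1$. Then $dz_j(\xi)=M_j$ is constant on $F$. So the infinitesimal deformation of $D$ is induced by a constant vector field. This holds for general $t$, and integration proves the lemma. ∎

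The lemma also applies to the fibres of a quotient map over a base of any dimension. One restricts to general curves and trivializes the family of cosets of $K$ by an isogeny.

### 2.3. The normal case

**Lemma 2.4.** *Let $\mathcal U$ be a simple variation on a product of theta divisors*
$$S=\Theta_1\times\dots\times\Theta_k\subset K_1\times\dots\times K_k .$$
*Suppose that $\mathsf S(\mathcal U)$ is a direct summand of a higher direct image of a canonical sheaf, and that $\chi(\mathsf S(\mathcal U))=1$. Then $\mathcal U$ is unitary.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial.

**Step 1.** *Up to a character, $\mathcal U$ descends along a divisorial subvariety.*

We begin as in [JLT, Prop. 3.2]. The sheaf $\mathsf S(\mathcal U)$ is M-regular, so the transform of its derived dual is torsion-free of rank $1$. It is not a line bundle, because $S$ is not a translate of an abelian subvariety. By [PP2, Cor. 3.2], some $V^j(\mathsf S(\mathcal U))$ with $j\ge1$ has a component of codimension $j+1$.

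This component is a translate, by a torsion point $P$, of the dual of the quotient by an abelian subvariety $K'$ of dimension $j+1$. Let $p$ be the quotient map. As in (1.1),
$$\chi\big(R^jp_*(\mathsf S(\mathcal U)\otimes P)\big)>0.$$
Hence $K'$ is divisorial for $S$, and $\mathcal U\otimes P$ has invariants along the general fibre, which is irreducible. Since $\mathcal U$ is simple,
$$\mathcal U\otimes P=p^*\mathcal N,\qquad\chi(\mathsf S(\mathcal N))\ge1 .$$

The conormal directions of the $\Theta_i$ at a general point of $S$ are general covectors on the $K_i$, varying independently. Their restrictions to $K'$ span a line. As $\dim K'\ge2$, this forces $K'$ to lie in one factor, say $K_1$.

If $K'=K_1$, we conclude by the Künneth formula and induction. Suppose now that $B_0=K_1/K'\ne0$. We derive a contradiction.

**Step 2.** *The variable cohomology of $\Theta_1\to B_0$.*

Push the sequence $0\to\mathcal O\to\mathcal O(\Theta_1)\to\omega_{\Theta_1}\to0$ forward to $B_0$. Its connecting maps are Gysin maps to the constant cohomology of $K'$. So the active summands for $\Theta_1\to B_0$ consist of:

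- constant ones, contributing $H^{i+1}(\mathcal O_{K'})\otimes\mathcal O_{B_0}$ to $R^ip_*\omega_{\Theta_1}$;
- a sum $\mathcal W$ in the middle degree, with $\mathsf S(\mathcal W)=p_*\mathcal O(\Theta_1)/\mathcal O_{B_0}$.

The last sheaf has $\chi=1$ and is continuously globally generated. Each of its nonzero summands is therefore GV with $\chi>0$. Hence $\mathcal W$ is simple.

Taking the alternating sum in (H1), we get
$$1=\chi(\mathsf S(\mathcal U))=\chi(\mathsf S(\mathcal N))+\chi(\mathsf S(\mathcal N\otimes\mathcal W)).$$
Thus $\chi(\mathsf S(\mathcal N\otimes\mathcal W))=0$.

**Step 3.** By (H2), there is a nonzero abelian subvariety $B''\subset B_0$ such that $\mathcal N^{\rm top}\otimes\mathcal W^{\rm top}$ has nonzero local flat sections along the general coset of $B''$. Contracting with local flat sections of $\mathcal N^\vee$ shows that $\mathcal W^{\rm top}$ has such sections too. They form a unitary local subsystem on the coset.

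Since $\mathcal W$ is simple, the simple constituents of its restriction to a general coset are conjugate under monodromy. So all of them are unitary.

By Lemma 2.3, the general fibres of $\Theta_1\to B_0$ over this coset are translates of one another. The translation is a rational map between abelian varieties, hence affine. So $\Theta_1$ is covered by translates of nonzero abelian subvarieties. This is impossible, since $\Theta_1$ is of general type. ∎

*Proof of Theorem 2.1.* **Step 1.** *$Y_B$ is smooth in codimension $1$.*

Let $S$ be the normalization of $Y_B$. Then $Y$ is a prime divisor in $A\times_BS$. Over a smooth open set $S^\circ$ whose complement has codimension at least $2$, it is a flat family of ample divisors.

Suppose that a subscheme $\Sigma\subset S^\circ$ of length $2$ maps to a point of $B$. The family over $\Sigma$ then embeds in a single coset of $K$. If $\Sigma$ is reduced, this gives two disjoint ample divisors. Otherwise it gives an ample divisor $D$ with a nowhere vanishing section of $\mathcal O_D(D)$. Both are impossible, as $m\ge2$. So $S\to Y_B$ is an isomorphism in codimension $1$.

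**Step 2.** Cup product with $H^1(\mathcal O_K)$ gives morphisms of complex variations $R^{r+j}\beta_*\mathbb C\to R^{r+j+1}\beta_*\mathbb C$. They preserve isotypic components. By (1.1) and (H1), for general $Q\in\widehat B$ we obtain a decomposition of modules over $\bigwedge^\bullet H^1(\mathcal O_A)$:
$$H^\bullet(X,\omega_X\otimes Q)=\bigoplus_{\mathcal U}M^\bullet_{\mathcal U}\otimes H^0(\mathsf S(\mathcal U)\otimes Q).$$
Here $\mathcal U$ runs over the isomorphism classes of active summands, and $M^\bullet_{\mathcal U}\ne0$.

By Serre duality and conjugation, $C(Q)$ decomposes in the same way. By (F2), every nonzero summand of $C(Q)$ contributes positive rank to $R(Q)$. Therefore
$$2\ge\sum_{\mathcal U}\chi(\mathsf S(\mathcal U)).$$

Every term is positive by (F3) and (F4), and the trivial variation occurs. If another variation $\mathcal U$ occurs, then $\chi(X_B)=\chi(\mathsf S(\mathcal U))=1$. In that case Step 1 and [JLT, Thm. B] show that the Albanese image $Y_B$ is a product of theta divisors, and $\mathcal U$ is unitary by Lemma 2.4.

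So all active summands are unitary, and Lemma 2.3 finishes the proof. ∎

## 3. Subvarieties not fibred by divisors

Let $Y$ be an Albanese image of general type with no divisorial abelian subvariety. Choose an irreducible component $\widehat B$ of $\bigcup_{j>0}V^j(\omega_X)$ through the origin. We use Setting 1.1 for the dual quotient $A\to B$. The case $B=0$ is allowed. By (F3) we have $m\ge2$, and so $r\le m-2$.

### 3.1. The fibres

**Proposition 3.1.** *We have $\chi(Y)\ge2$. If $\chi(Y)=2$, the following hold.*

1. *$r=m-2\in\{1,2\}$, the variety $\overline F$ generates $K$, and $\chi(X_B)=1$.*
2. *For general $Q\in\widehat B$, we have $H^0(\omega_X\otimes Q)=H^0(\omega_{X_B}\otimes Q)\wedge\bigwedge^rV$. This space has dimension $2r+1$.*
3. *If $r=2$, the kernel of $\bigwedge^2V_K\to H^0(\omega_F)$ is spanned by a symplectic form $\eta$.*

*Proof.* Take $Q\in\widehat B$ general. By (F1), $V_B$ acts trivially in $C(Q)$. At each $v\notin V_B$, the complex is exact except at the right end. So $C(Q)$ gives a linear resolution of a bundle of rank $\chi(Y)$ on $\mathbf P(V_K)=\mathbf P^{m-1}$.

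Since $h^0(\Omega^{n-j}_X\otimes Q)=h^j(\omega_X\otimes Q)$, formula (1.1) shows that the length $\ell$ of this resolution satisfies $1\le\ell\le r$. Lemma 1.3 gives
$$\chi(Y)\ge m-\ell\ge m-r\ge2 .$$

Suppose that $\chi(Y)=2$. Then $\ell=r=m-2$. By (1.1), the first term of the resolution is $E_0=\beta^*H^0(\omega_{X_B}\otimes Q)$, of dimension $\chi(X_B)$.

If $\overline F$ generated a proper abelian subvariety of $K$, that subvariety would have dimension $r+1$ and would be divisorial. Hence $\overline F$ generates $K$. It follows that $E_0\otimes V_K\to E_1$ is injective. Lemma 1.3 now gives (1), together with $E_1=E_0\otimes V_K$ and $\dim E_r=2r+1$. This also proves (2) when $r=1$.

Let $r=2$, and let $\sigma$ span $E_0$. If $k\wedge k'$ vanishes on $F$, then $k$ kills $\sigma\wedge k'$. Exactness at $E_1$ forces $k'$ to be proportional to $k$. So the kernel in (3) contains no nonzero decomposable form. Its projectivization misses the Plücker quadric, so its dimension is at most $1$.

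The quotient of $\bigwedge^2V_K$ by this kernel injects into the $5$-dimensional space $E_2$. This proves (2) and (3). ∎

**Proposition 3.2.** *Suppose that $Y$ is normal, $\chi(Y)=2$ and $B\ne0$. Then $Y_B$ is not of general type, $m=3$, $n\ge3$, and the general fibre of $Y\to Y_B$ is a disconnected curve.*

*Proof.* **Step 1.** *$Y_B$ is not of general type.*

Suppose that it is. Then $X_B\to Y_B$ is birational by [JLT, Lem. 1.3], and the direct image of $\omega_X$ on $B$ is M-regular. By (F4) and Proposition 3.1(2), the space $H^0(\omega_F)$ is spanned by $\bigwedge^rV_K$. So $p_g(F)=2r+1$. We claim that the general fibres $\overline F$ are translates of one another.

If $r=1$, then $F$ has genus $3$ and $JF\to K$ is an isogeny. The polarized Jacobian and this isogeny are locally constant. The claim follows from Torelli's theorem.

If $r=2$, then $q(F)=4$. Indeed, the only other possibility is $p_g=q=5$, which is excluded by [Be]. Over a small disc with coordinate $t$, translate the fibres into $K$ to get a holomorphic family of maps $f_t:F_t\to K$.

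Since $f_t^*\eta=0$, on the total space we have $f^*\eta=dt\wedge\lambda_t$, where $\lambda_t$ is a holomorphic $1$-form on $F_t$. As $q(F_t)=4$ and $\eta$ is symplectic, $\lambda_t=f_t^*(i_{u(t)}\eta)$ for a vector $u(t)\in T_0K$. Replace $f_t$ by $f_t-\int_0^tu$. Then $f^*\eta=0$, so the image of $f$ has dimension at most $2$. This proves the claim.

By Lemma 1.2, the preimage of $Y$ under an isogeny is $D\times S_1$, with $S_1$ étale over $Y_B$. Since $\chi(Y_B)=1$, the first assertion of Proposition 3.1 shows that $Y_B$ has a divisorial abelian subvariety. The neutral component of its preimage in $B_1$ is divisorial for $Y$. This is a contradiction.

**Step 2.** We now have $\chi(Y_B)=0$ and $\chi(X_B)=1$. So $X_B\to Y_B$ has degree greater than $1$. The general fibre of $Y\to Y_B$ is normal, so it has several disjoint components. They all have the same homology class in their coset of $K$.

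Suppose that $r=2$. Then $\overline F^{\,2}=0$ in the fourfold $K$, so the difference map $\overline F\times\overline F\to K$ is not dominant. Any two tangent planes of $\overline F$ therefore meet nontrivially. Pairwise incident lines in $\mathbf P^3$ are concurrent or coplanar. In the first case $\overline F$ is not of general type. In the second it does not generate $K$. Both are impossible, so $r=1$.

Finally, if $d=1$, then $X_B$ is a curve of genus $2$ with Jacobian $B$. This contradicts Step 1. Hence $n=d+1\ge3$. ∎

### 3.2. The smooth case

**Proposition 3.3.** *In the situation of Proposition 3.2, $Y$ is singular.*

*Proof.* Fix a general $w\in V_B$. By (F1), (F2) and Proposition 3.1,
$$\dim R(X)_w=3,\qquad\dim R(X_B)_w=1 .$$
Choose $\sigma\in H^0(\omega_{X_B})$ with nonzero class in $R(X_B)_w$.

Forms in $\bigwedge^dV_B$ have zero class in $R(X_B)_w$. Indeed, they already have zero class on a desingularization of $Y_B$, because $\chi(Y_B)=0$.

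**Step 1.** Let $k_1,k_2,k_3\in V$ lift a basis of $V_K$. Integration along the fibres defines maps
$$\gamma_j:H^{p+1,0}(X)\to H^{p,0}(X_B),\qquad\gamma_j(\theta)=\beta_*(\theta\wedge\bar k_j).$$
They satisfy $\gamma_j(\beta^*\tau\wedge\theta)=\tau\wedge\gamma_j(\theta)$. Hence they induce a map
$$\gamma:R(X)_w\to R(X_B)_w^{\oplus3}.$$
The matrix $\big(\int_Fk_i\wedge\bar k_j\big)$ is invertible, so $\gamma$ sends the forms $\sigma\wedge k_i$ to a basis. By the dimension count, $\gamma$ is an isomorphism. Thus
$$H^0(\omega_X)=\langle\sigma\wedge k_1,\sigma\wedge k_2,\sigma\wedge k_3\rangle\oplus w\wedge H^0(\Omega_X^{n-1}).\tag{3.1}$$

Since $B=\operatorname{Alb}X_B$, each $\gamma_j$ maps $\bigwedge^2V$ into $V_B$. It therefore maps $\bigwedge^{d-1}V_B\wedge\bigwedge^2V$ into $\bigwedge^dV_B$. As $\gamma$ is injective, we get
$$\textstyle\bigwedge^{d-1}V_B\wedge\bigwedge^2V\subset w\wedge H^0(\Omega_X^{n-1}).\tag{3.2}$$

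**Step 2.** Suppose that $Y$ is smooth. Then all these forms are holomorphic on $Y$. Since $Y$ is of general type, $w$ vanishes at some point $x\in Y$ [PS].

The map $V\to T_x^*Y$ is onto, and $n=d+1$. By (3.2), the image of $V_B$ in $T^*_xY$ has dimension at most $d-2$. The kernel of $V_B\to T_x^*Y$ thus has dimension at least
$$(\dim A-3)-(d-2)=\operatorname{codim}Y.$$
So this kernel is the whole conormal space of $Y$ at $x$.

The bundle $\omega_Y$ is globally generated, so (3.1) gives $\sigma(x)\ne0$. Near $x$, the $(n-1)$-form $\sigma$ is therefore the contraction of a volume form with a nowhere vanishing vector field $\xi$.

For $w'\in V_B$ we have $w'\wedge\sigma=0$, that is, $w'(\xi)=0$. Since $w'$ is closed, the flow of $\xi$ preserves it. Every form in $V_B$ vanishing at $x$ then vanishes along the orbit of $x$. So the conormal space of $Y$ is constant along this orbit.

This is impossible, because the Gauss map of a smooth subvariety of general type is finite [Ra]. ∎

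### 3.3. Proofs of the main theorems

*Proof of Theorem B.* We use induction on $\dim Y$.

Suppose first that $Y$ has no divisorial abelian subvariety, and choose $B$ as above. If $B=0$, Proposition 3.1 gives $n\in\{1,2\}$, $q=n+2$ and $p_g=2n+1$. These are cases (b) and (c). If $B\ne0$, Propositions 3.2 and 3.3 give case (d).

Otherwise choose $K$ as in Section 2. If $K=A$, we are in case (a). If $K\neq A$, Theorem 2.1 and Lemma 1.2 show that $Y$ is an étale cover of degree $|H|$ of $(D/H)\times Y_B$. Both factors are normal, and
$$2=|H|\cdot\chi(D/H)\cdot\chi(Y_B).$$
By [JLT, Thm. A], each factor with $\chi=1$ is a product of theta divisors. There are three cases.

- If $|H|=2$, then $Y$ is an étale double cover of a product of theta divisors.
- If $H=0$ and $\chi(D)=2$, then $Y=D\times Y_B$ is as in (a).
- If $H=0$ and $\chi(D)=1$, we apply the induction hypothesis to the Albanese image $Y_B$. ∎

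*Proof of Theorem A.* The listed varieties have $\chi=2$.

Conversely, embed $Y$ in its Albanese variety and apply Theorem B. The factor $Z$ is smooth, so (d) does not occur. In case (a), adjunction gives $h^0(\mathcal O(Z))=\chi(Z)=2$. The polarization therefore has type $(1,\dots,1,2)$. ∎

## 4. Euler characteristic three

The construction below adapts the description of theta divisors on non-simple abelian varieties used by Debarre [De].

*Proof of Theorem C.* Let $K$ be a simple abelian variety of dimension $n$ with a line bundle $L$ of type $(1,\dots,1,2)$. All members of $|L|$ are integral, because a sum of two ample divisors has at least $2^n$ independent sections. The group $H\simeq(\mathbb Z/2)^2$ of translations preserving $L$ acts on the pencil. For a suitable basis $s_0,s_1$ of $H^0(L)$, it acts on $x=s_0/s_1$ by $x\mapsto\pm x^{\pm1}$.

Choose distinct $a_1,a_2,a_3\ne\pm2$. Consider the smooth projective curves
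$$E_i:\ y^2=x^4+a_ix^2+1,\qquad\widetilde C:\ y^2=\prod_{i=1}^3(x^4+a_ix^2+1).$$
The group $H$ acts freely on them through
$$(x,y)\mapsto(-x,-y),\qquad(x,y)\mapsto(1/x,-y/x^e),$$
with $e=2$ on $E_i$ and $e=6$ on $\widetilde C$. The equation $s_0=x\,s_1$ defines irreducible $H$-invariant divisors
$$T_i\subset K\times E_i,\qquad\widetilde Y\subset K\times\widetilde C.$$

We have $h^0(\mathcal O(T_i))=4$, so $T_i/H$ is a theta divisor. Thus $T_i$ has rational singularities. Near each of its points, $\widetilde Y$ is analytically isomorphic to one of the $T_i$. Hence $Y=\widetilde Y/H$ has rational singularities.

The curve $C=\widetilde C/H$ has genus $2$, and $\widetilde C$ is its preimage under an isogeny $J'\to JC$ with kernel $H$. So $Y$ is a subvariety of codimension $2$ in $(K\times J')/H$, which it generates. The general fibre of $Y\to C$ has irregularity $n$, so $q(Y)=n+2$. By adjunction,
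$$4\chi(Y)=\chi(L)\cdot\chi\big(\omega_{\widetilde C}\otimes x^*\mathcal O(1)\big)=2\cdot6 .$$
Hence $\chi(Y)=3$.

Suppose that $Y$ became a nontrivial product after an isogeny. Both ambient factors would have dimension at least $2$. Since $K$ is simple of dimension $n\ge3$, they would be isogenous to $K$ and $JC$. The general fibres of $Y\to C$ would then be translates of one another. But these fibres sweep out $|L|$, and only finitely many members of $|L|$ are translates of a given one. ∎

The variety $Y$ is smooth when the base scheme of $|L|$ is smooth and the $a_i$ are general.

**Question 4.1.** Can case (d) be removed from Theorem B? Does the resulting list hold birationally without the normality hypothesis? The second question is the analogue for $\chi=2$ of Pareschi's question recorded in [JLT, §3].
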